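\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}

\begin{document}

\title{\bf Symmetry breaking without genericity assumptions in the one-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on the line with an even potential which vanishes at infinity and has a bound state. Kirr, Kevrekidis and Pelinovsky showed that a non-degenerate maximum of the potential at the origin makes the symmetric ground states degenerate, and they obtained a pitchfork under a transversality assumption. We prove that asymmetric states bifurcate for every power of the nonlinearity, without transversality, even if the maximum is degenerate or the potential is not smooth.

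For double wells of arbitrary shape, depth and separation we find all states of Morse index one. Transversality holds automatically, and there is a single threshold frequency. The two asymmetric branches exist exactly above it and have no folds or secondary bifurcations. In particular, the minimizer of the action is unique up to phase and reflection at every frequency. An example shows that transversality can fail for potentials with more wells.
\end{abstract}

\section{Introduction}

An attractive condensate in a symmetric trap, or a light beam in two identical waveguides, can abandon the symmetry of its environment when the nonlinearity is strong. The standard model for this effect is the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\Psi_t=-\Psi_{xx}+V(x)\Psi-|\Psi|^{2p}\Psi,\qquad x\in\R,\quad p>0.
\end{equation}
Any negative coupling constant can be scaled to $-1$. As in \cite{KKP}, the real potential $V$ always satisfies:
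\begin{itemize}
\item[(H1)] $V\in L^\infty(\R)$;
\item[(H2)] $V(x)\to0$ as $|x|\to\infty$;
\item[(H3)] $V$ is even;
\item[(H4)] $L_0=-\partial_x^2+V$ has a lowest eigenvalue $-E_0<0$.
\end{itemize}
Standing waves $e^{iEt}u(x)$ solve
\begin{equation}\label{stat}
-u''+(V+E)u-|u|^{2p}u=0,\qquad u\in H^2(\R).
\end{equation}
Solutions are real up to a constant phase, so we take them real, and we call the positive ones \emph{ground states}. Pairing with the positive eigenfunction $\psi_0$ of $L_0$ shows that ground states require $E>E_0$. A curve $E\mapsto\psi_E$ of even ground states leaves zero at $E=E_0$.

The linearization of \eqref{NLS} involves the operators
$$
L_+=L_0+E-(2p+1)|u|^{2p},\qquad L_-=L_0+E-|u|^{2p},
$$
whose essential spectrum is $[E,\infty)$. For a ground state, $L_-\ge0$ and $\langle L_+u,u\rangle<0$. Let $\lambda(u,E)$ be the second min--max level of $L_+$. It is continuous in $(u,E)$, and $\lambda\ge0$ means that $u$ has \emph{Morse index one}. We recall two facts.
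\begin{itemize}
\item[(i)] If $\lambda<E$, then $\lambda$ is a simple eigenvalue whose eigenfunction has one zero, and is odd if $u$ is even. Hence, for even $u$ with $\lambda\ge0$, the operator $L_+$ is non-negative on odd functions and invertible on even ones.
\item[(ii)] A ground state with $\lambda<0$ is linearly unstable \cite{Gr}. One with $\lambda>0$ is orbitally stable if $\frac{d}{dE}\|u\|_{L^2}^2>0$ along its branch, and unstable if this derivative is negative \cite{GSS}.
\end{itemize}

If $V$ increases on $(0,\infty)$, the curve $\psi_E$ never bifurcates \cite{JS}; see \cite{FIK} for stability in that setting. Symmetry breaking was proved variationally for the Hartree equation in \cite{AFGST}. The bifurcation itself has been analyzed for Dirac wells \cite{JW}, for distant wells \cite{KKSW} and in the semiclassical limit \cite{FS}. The nearby dynamics is described in \cite{PP}.

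The closest earlier result is due to Kirr, Kevrekidis and Pelinovsky \cite[Theorem 1]{KKP}. Write $\lambda(E)=\lambda(\psi_E,E)$. If $V$ has a non-degenerate maximum at $0$ and $xV'\in L^\infty$, they prove that $\lambda(E)$ vanishes at a finite $E$. If also $p\ge1/2$ and $\lambda'\neq0$ at the first zero, they obtain a local pitchfork. The condition $\lambda'\ne0$ and the direction of the pitchfork are verified there for widely separated wells. For other double wells, the continuation of the asymmetric states to the bottoms of the wells and the absence of further bifurcations are observed numerically.

Kirr and Natarajan \cite{KN} extended the bifurcation result to higher dimensions and other symmetries. They also studied global branches through their limits as $E\to\infty$, using the Hessian of $V$ at its critical points; see also \cite{Kirr}. To our knowledge, these methods do not count the bifurcation points at intermediate values of $E$.

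Our first result needs only a local maximum:
\begin{itemize}
\item[(M)] $V$ is continuous at $0$, and for some $\delta>0$ we have $V\le V(0)$ on $(0,\delta)$, with strict inequality on a set of positive measure.
\end{itemize}

\begin{theorem}\label{th:general}
Let $p>0$ and assume {\rm (H1)--(H4)} and {\rm (M)}. There are $E_*\in(E_0,\infty)$ and $\epsilon>0$ such that $\psi_E$ extends to a real analytic curve of even ground states on $(E_0,E_*+\epsilon)$. Moreover, $\lambda(E)\ge0$ for $E\le E_*$, and $\lambda$ has a zero of finite odd order $k$ at $E_*$.

Near $(\psi_{E_*},E_*)$ the solutions of \eqref{stat} consist of this curve and of at least one and at most $k$ further curves
$$
E=E_i(a^2),\qquad u_i(a)=\psi_E+a\phi_*+o(a),\qquad |a|\ \mbox{small}.
$$
Here $\phi_*$ is the normalized odd function in $\ker L_+(\psi_{E_*},E_*)$, and $E_i$ is continuous with $E_i(0)=E_*$. For $a\ne0$ the states $u_i(a)$ are positive and not even, and $u_i(-a)$ is the reflection of $u_i(a)$. If $k=1$, the new curve is analytic and
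\begin{equation}\label{Q}
E=E_*+\tfrac12Qa^2+O(a^4).
\end{equation}
\end{theorem}

The main result concerns double wells, by which we mean:
\begin{itemize}
\item[(DW)] for some $x_0>0$, $V$ is non-increasing and non-constant on $(0,x_0)$, and non-decreasing on $(x_0,\infty)$.
\end{itemize}
With $V(0)=V(0+)$, this implies (M). Jumps and flat pieces are allowed. The minimizers of the action on the Nehari manifold are the solutions which minimize
$$
\mathcal J_E(f)=\|f\|_{L^{2p+2}}^{-2}\int_\R\big(f'^2+(V+E)f^2\big)dx,\qquad f\in H^1\setminus\{0\}.
$$
We write $\bar f(x)=f(-x)$, and we denote the soliton by $S(y)=(p+1)^{1/(2p)}{\rm sech}^{1/p}(py)$.

\begin{theorem}\label{th:dw}
Let $p>0$ and assume {\rm (H1)--(H4)} and {\rm (DW)}. Then:
\begin{itemize}
\item[(i)] $\lambda(E)>0$ on $(E_0,E_*)$, $\lambda'(E_*)<0$, and $Q>0$ in \eqref{Q}.
\item[(ii)] The two halves of the asymmetric curve extend to analytic curves of ground states $E\mapsto u_E$ and $E\mapsto\bar u_E$ on all of $(E_*,\infty)$, with $u_E>\bar u_E$ on $(0,\infty)$. Along them $L_+$ is invertible and has exactly one negative eigenvalue.
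\item[(iii)] For $E>E_0$, the nonzero solutions of Morse index one are exactly $\pm\psi_E$ if $E\le E_*$, and $\pm u_E,\ \pm\bar u_E$ if $E>E_*$. Up to constant factors they are the minimizers of $\mathcal J_E$. All other ground states are linearly unstable.
\item[(iv)] If $V$ is continuous and $x_0$ is its only minimum point in $[0,\infty)$, there are $x_E\to x_0$ such that $E^{-1/(2p)}u_E(x_E+\cdot/\sqrt E)\to S$ in $H^1$ as $E\to\infty$.
\item[(v)] If $p\le2$, then $\frac{d}{dE}\|\psi_E\|_{L^2}^2>0$, so $\psi_E$ is orbitally stable, on all of $(E_0,E_*)$.
\end{itemize}
\end{theorem}

Part (i) is false if (DW) is replaced by the hypotheses of \cite{KKP}; see Proposition \ref{pr:example}. Three questions are not settled here. We do not determine the sign of $\frac{d}{dE}\|u_E\|^2_{L^2}$, which depends on $p$ even for distant wells \cite[Corollary 2]{KKP}. We do not describe bifurcations among the states of higher Morse index, such as folds of the even branch beyond $E_*$. Finally, the proofs are one-dimensional.

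In Section \ref{se:cont} we work with $\log u$, which makes the problem analytic for every $p>0$. Section \ref{se:dw} contains the main new ingredients. Translations give integral identities against the measure $dV$, which changes sign only once on the half-line. We show that any degeneracy would produce a strictly monotone ratio of two integrands, which these identities forbid. Theorem \ref{th:general} is completed in Section \ref{se:large} and Theorem \ref{th:dw} in Section \ref{se:global}. Section \ref{se:ex} gives examples.

Several tools are borrowed. Analytic bifurcation theory \cite{BT} was applied to this problem in \cite{KN}. Comparing a solution of index one with its reflection is a device from \cite{Pa,BWW}. Uniqueness by continuation of index-one solutions is the strategy of \cite{FL}. The sign-change arguments are of the variation diminishing kind \cite{Ka}.

Throughout, $q=2p+1$ and $\kappa=\sqrt E$. For a ground state $u$ we put
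$$
U=u^2,\qquad P=u^{2p+2},\qquad r=u'/u .
$$
Statements in \cite{KKP} are numbered as in its arXiv version.

\section{Continuation of the symmetric states}\label{se:cont}

We start from the local bifurcation at $E_0$.

\begin{proposition}[{\cite[Proposition 1]{KKP}}]\label{pr:small}
There are $\epsilon_0,\delta_0>0$ such that for $E\in(E_0,E_0+\epsilon_0)$ equation \eqref{stat} has exactly two nonzero solutions $\pm\psi_E$ with $H^2$ norm less than $\delta_0$. They are even, depend continuously on $E$, and tend to zero as $E\searrow E_0$.
\end{proposition}

Near $E_0$ both $L_\pm$ are close to $L_0+E_0$. Hence we may take $\psi_E>0$, and $\lambda(E)>0$ there. Every ground state satisfies
\begin{equation}\label{ric}
r'+r^2+U^p=V+E,
\end{equation}
and
\begin{equation}\label{A}
L_+(u\chi)=-uA\chi,\qquad A\chi:=U^{-1}(U\chi')'+2pU^p\chi .
\end{equation}
Suppose that $L_+\phi=0$ and that $\phi$ decays at $+\infty$. We will always write
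\begin{equation}\label{zg}
z=\phi/u,\qquad g=Uz',\qquad\mbox{so that}\qquad g'=-2pPz,\quad g(\infty)=0 .
\end{equation}
Both $u$ and $|\phi|$ behave like $e^{-(\kappa+o(1))x}$. Therefore $z'$ decays exponentially and $z$ has a finite limit at $+\infty$.

\begin{lemma}\label{le:bounds}
Let $u$ be a ground state and $\mu^2=E+\|V\|_{L^\infty}$.
\begin{itemize}
\item[(i)] $|r|\le\mu$ and $U^p\le C(p)\mu^2$.
\item[(ii)] A family of ground states with bounded $E$ which tend to zero uniformly as $|x|\to\infty$ is precompact in $H^2\times\R$. Each limit point is a ground state or $(0,E_0)$.
\item[(iii)] If $u$ is even and $\lambda\ge0$, then $2p\int_y^\infty P\le\|U\|_{L^\infty}/y$ for $y>0$. In particular, {\rm (ii)} applies to such states.
\end{itemize}
\end{lemma}

\begin{proof}
We have $r'\le\mu^2-r^2$, so a value $|r|>\mu$ would lead to blow-up in one direction. Integrating \eqref{ric} over an interval of length $1/\mu$ gives $\int U^p\le3\mu$ there. Since $|r|\le\mu$, (i) follows.

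If $|V-U^p|\le E/2$ on $[\rho,\infty)$, then
\begin{equation}\label{tail}
r\le-\sqrt{E/2}\quad\mbox{on }[\rho,\infty),
\end{equation}
because otherwise \eqref{ric} makes $r$ eventually positive. The same holds near $-\infty$ with the opposite sign. So the family in (ii) decays exponentially at a uniform rate, and the equation gives precompactness in $H^2$. If the limit is $(0,E)$, then $0$ is the lowest eigenvalue of $L_0+E$, so $E=E_0$.

For (iii), test $L_+$ with $u\chi$, where $\chi$ is odd and $\chi=\min(x/y,1)$ for $x>0$. By \eqref{A}, $\int U\chi'^2\ge2p\int P\chi^2$. This gives the bound, and uniform decay follows from $|r|\le\mu$.
\end{proof}

Let $X$ be the space of functions with finite norm $|\chi(0)|+\|\chi'\|_{L^\infty}+\|\chi''\|_{L^\infty}$. With $\ell=\log u$, equation \eqref{ric} reads
$$
F(\ell,E):=\ell''+\ell'^2+e^{2p\ell}-V-E=0 .
$$

\begin{lemma}\label{le:analytic}
Let $(u,E)$ be a ground state. Near $(\log u,E)$ the maps $F:X\times\R\to L^\infty$ and $\exp:X\to H^2$ are real analytic. The derivative $D_\ell F=A$ is Fredholm of index zero, on $X$ and on its even part, and $\ker A=u^{-1}\ker L_+$. Solutions of \eqref{stat} close to $(u,E)$ in $H^2\times\R$ are positive, and their logarithms are close to $\log u$ in $X$.
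\end{lemma}

\begin{proof}
Analyticity follows from the exponential series, since $\log u\le C-c|x|$ and $|\chi(x)|\le\|\chi\|_X(1+|x|)$. The kernel of $\chi\mapsto U^{-1}(U\chi')'$ consists of the constants. By \eqref{tail} its range is $\{f\in L^\infty:\int Uf=0\}$. Multiplication by $U^p$ is compact from $X$ to $L^\infty$, so $A$ has index zero. Its kernel is identified by \eqref{A} and the remark after \eqref{zg}.

For a nearby solution $\tilde u$, zero is an eigenvalue of a small perturbation of $L_-(u,E)$. It must be the lowest one, so $\tilde u>0$. As $\tilde u\to u$, we have $\tilde r\to r$ locally uniformly, and
$$
(\tilde r-r)'+(\tilde r+r)(\tilde r-r)\to0\quad\mbox{uniformly.}
$$
Integrating from $\pm\infty$ and using \eqref{tail} gives $\tilde r\to r$ in $W^{1,\infty}$.
\end{proof}

Thus the analytic implicit function theorem applies wherever $L_+$ is invertible, or invertible on even functions if we consider only even states. In particular, a curve of ground states extends through any limit point of this kind.

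\begin{proposition}\label{pr:dich}
Under {\rm (H1)--(H4)}, either $\psi_E$ extends to all $E>E_0$ with $\lambda(E)\ge0$, or the conclusions of Theorem \ref{th:general} hold.
\end{proposition}

\begin{proof}
Let $(E_0,E_*)$ be the maximal interval on which $\psi_E$ continues with $\lambda\ge0$, and suppose $E_*<\infty$. By Lemma \ref{le:bounds} the curve has a limit point at $E_*$, which is an even ground state with $\lambda\ge0$. So the curve continues analytically past $E_*$. By maximality, $\lambda$ takes negative values immediately to the right of $E_*$. Since $\lambda$ is analytic near each of its zeros, it has a zero of finite odd order $k$ at $E_*$.

Put $u=\psi_{E_*}$ and $z=\phi_*/u$, so that $\int Uz^2=1$. The range of $A$ is $\{f:\int Uzf=0\}$. Hence the equation
$$
F(\log\psi_E+az+\zeta,E)=bz,\qquad \int Uz\zeta=0,
$$
has a unique small analytic solution $\zeta(a,E)\in X$, $b(a,E)\in\R$. It satisfies $\zeta(0,E)=0$ and $\partial_a\zeta(0,E_*)=0$. By reflection symmetry, $b=a\,b_1(a^2,E)$ with $b_1$ analytic.

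Differentiate the equation at $a=0$ and pair it with $\psi_E\phi_E$, where $\phi_E\to\phi_*$ is the eigenfunction of $\lambda(E)$. We get
$$
-\lambda(E)\int\phi_E\psi_E(z+\partial_a\zeta)=b_1(0,E)\int\phi_E\psi_Ez .
$$
Both integrals tend to $1$ as $E\to E_*$, so $b_1(0,\cdot)$ has a zero of order $k$. By the Weierstrass preparation theorem and Puiseux's theorem, the zeros of $b_1(\tau,E)$ with small $\tau>0$ form at most $k$ arcs $E=E_i(\tau)$ ending at $E_*$. There is at least one because $k$ is odd. The corresponding states are not even, since $z$ is odd and $a\neq0$. For $k=1$ the implicit function theorem gives \eqref{Q}.
\end{proof}

\section{Non-degeneracy in a double well}\label{se:dw}

In this section we assume (DW). Then $dV$ is a finite odd measure. For a ground state $u$ and a solution $\phi$ of $L_+\phi=0$, set
\begin{align*}
H&=u'^2-(V+E)U+\frac{P}{p+1}=-U\Big(r'+\frac{p}{p+1}U^p\Big),\\
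K&=u'\phi'-u''\phi=U(rz'-r'z).
\end{align*}
Differentiation gives
\begin{equation}\label{HK}
dH=-U\,dV,\qquad dK=-Uz\,dV .
\end{equation}
In particular $\int_\R U\,dV=0$, and $\int_\R Uz\,dV=0$ if $\phi\in\ker L_+$.

\begin{lemma}\label{le:sign}
Let $f>0$ and $R$ be continuous on $(0,\infty)$, with $f$ and $fR$ bounded and $R$ strictly increasing. Then $\int_{(0,\infty)}f\,dV$ and $\int_{(0,\infty)}fR\,dV$ cannot both vanish.
\end{lemma}

\begin{proof}
The measure $f\,(R-R(x_0))\,dV$ is non-negative on $(0,\infty)$ and nonzero on $(0,x_0)$.
\end{proof}

We first show that asymmetric states of index one cannot degenerate.

\begin{proposition}\label{pr:nondeg}
Let $u$ be a ground state which is not even, with $\lambda(u,E)\ge0$. Then $u-\bar u$ has no zero in $(0,\infty)$, and $\lambda(u,E)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: ordering.} Let $d=u-\bar u$. By strict convexity,
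$$
L_+d=u^q-\bar u^q-qu^{2p}d<0\qquad\mbox{wherever } d\ne0 .
$$
So the restriction of $d$ to any component of $\{d>0\}$ is a negative direction for $L_+$. The zeros of $d$ are simple and $d$ is odd. A zero in $(0,\infty)$ would therefore give two components, contrary to $\lambda\ge0$. After a reflection we may assume $d>0$ on $(0,\infty)$.

Suppose that $\lambda=0$. Let $\phi$ be the eigenfunction, with its only zero at $x_1$ and positive to the right of it. By \eqref{zg} and its analogue at $-\infty$, we have $g>0$, hence $z'>0$, on $\R$. If $x_1\le0$, then
$$
0<\int_{-\infty}^{x_1}\phi\,L_+d\,dx=\phi'(x_1)d(x_1)\le0,
$$
which is absurd. So $x_1>0$. From now on we work on $(0,\infty)$, where $\bar z<0$ and $\bar z'<0$. Here $\bar z'$ is the derivative of $\bar z$.

\emph{Step 2: two increasing functions.} Put $m=u\bar u$, $\theta=\log(u/\bar u)>0$ and $W=m\theta'=u'\bar u-u\bar u'$. Then $U=me^\theta$, $\bar U=me^{-\theta}$, and
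\begin{align}
W'&=-2m^{p+1}\sinh p\theta,\notag\\
(mz')'&=-Wz'-2pm^{p+1}e^{p\theta}z,\label{sys}\\
(m\bar z')'&=W\bar z'-2pm^{p+1}e^{-p\theta}\bar z.\notag
\end{align}
Since $W(\infty)=0$, we have $W>0$, so $\theta$ is strictly increasing.

The function $\Omega=m(z\bar z'-z'\bar z)$ vanishes at infinity, and on $(x_1,\infty)$
$$
\Omega'=W(z\bar z'+z'\bar z)+4pm^{p+1}z\bar z\sinh p\theta<0 .
$$
Hence $\Omega>0$ there, which means that $z/|\bar z|$ is strictly increasing on $(x_1,\infty)$.

\emph{Step 3: an elementary inequality.} For a constant $c\ge1$ let
$$
a_c(\theta)=pc\,e^{(p+1)\theta}-pe^{p\theta}-\sinh p\theta .
$$
For every real $\theta\neq0$, the inequality $e^y>1+y$ gives
$$
e^{-p\theta}a_c(\theta)\ge p(e^\theta-1)+\tfrac12(e^{-2p\theta}-1)>0 .
$$
Expanding in exponentials, we find
\begin{multline*}
a_c'(\theta)a_c(-\theta)+a_c'(-\theta)a_c(\theta)\\
=2p^2(p+1)(c-1)^2+pc\big[(\cosh q\theta-1)-q^2(\cosh\theta-1)\big].
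\end{multline*}
The bracket is positive by its Taylor series. Thus $a_c(\theta)/a_c(-\theta)$ is strictly increasing for $\theta>0$.

\emph{Step 4: a monotone ratio.} The functions
$$
G=Uz'+\bar U\bar z',\qquad J=m(z'+\bar z')+W(z-\bar z)
$$
vanish at $0$ and at $\infty$. By \eqref{zg} and \eqref{sys},
\begin{align*}
(cG-J)'&=-2m^{p+1}\big[a_c(\theta)z+a_c(-\theta)\bar z\big]\\
&=2m^{p+1}a_c(-\theta)|\bar z|\Big[1-\frac{a_c(\theta)}{a_c(-\theta)}\,\frac{z}{|\bar z|}\Big].
\end{align*}
The last bracket is positive on $(0,x_1]$. By Steps 2 and 3 it is strictly decreasing on $(x_1,\infty)$. So $cG-J$ first increases and then decreases, and it is positive on $(0,\infty)$.

This holds for every $c\ge1$. At a given point $x$ we may therefore choose $c=\cosh\theta(x)$, and we obtain
$$
D:=G\cosh\theta-J=(Uz'-\bar U\bar z')\sinh\theta-W(z-\bar z)>0 .
$$
Now consider
$$
R=\frac{Uz-\bar U\bar z}{U-\bar U}=\frac{e^\theta z-e^{-\theta}\bar z}{2\sinh\theta},\qquad R'=\frac{D}{2m\sinh^2\theta}>0 .
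$$
Since $dV$ is odd, \eqref{HK} gives
$$
\int_{(0,\infty)}(U-\bar U)\,dV=0,\qquad\int_{(0,\infty)}(U-\bar U)R\,dV=0 .
$$
This contradicts Lemma \ref{le:sign}.
\end{proof}

We turn to an even ground state $u$ with $\lambda\ge0$. Let $\phi$ be a solution of $L_+\phi=0$ which decays at $+\infty$ and is positive for large $x$. Since $L_+\ge0$ on odd functions, $\phi>0$ on $(0,\infty)$. Moreover, $\phi(0)=0$ exactly when $\lambda=0$. By \eqref{zg}, $g$ is positive and strictly decreasing on $[0,\infty)$. We normalize $g(0)=1$ and set
$$
t=g^{p/(p+1)},\qquad M(x)=\int_x^\infty Uz,\qquad M_0=M(0).
$$
As $x$ runs from $0$ to $\infty$, the variable $t$ decreases from $1$ to $0$. We regard $z$ and $M$ also as functions of $t$.

\begin{lemma}\label{le:concave}
The function $z^2$ is concave in $t$, with bounded derivative, and $M\le M_0t^{1/p}$. If $\lambda=0$, then $z^2$ is not affine in $t$.
\end{lemma}

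\begin{proof}
We claim that $P/g$ is non-decreasing in $x>0$. Let $\beta=-r/z$. Then $\beta'=K/(Uz^2)$ and $P'=\frac{p+1}{p}\beta g'$, so
\begin{equation}\label{avg}
\frac{P(x)}{g(x)}=\frac{p+1}{p}\;\frac{\int_x^\infty\beta\,|g'|}{\int_x^\infty|g'|}.
\end{equation}
By \eqref{HK}, $K$ is non-decreasing on $(0,x_0)$ and non-negative on $(x_0,\infty)$.

If $\lambda=0$, then $K(0+)=0$, so $K\ge0$ and $K\not\equiv0$. Thus $\beta$ is non-decreasing and non-constant, and so is its tail average \eqref{avg}.

If $\lambda>0$, there is $x_2\ge0$ with $K\le0$ on $(0,x_2)$ and $K\ge0$ on $(x_2,\infty)$. On the second interval we use \eqref{avg} as before. On the first, $\beta\le\beta(0)=0$, so $P$ is non-decreasing while $g$ decreases. This proves the claim.

Consequently $\omega=(g/P)^{1/(p+1)}=t^{1/p}/U$ is a non-decreasing bounded function of $t$, non-constant if $\lambda=0$. From $t'=-\frac{2p^2}{p+1}t^{-1/p}Pz$ we compute
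$$
\frac{d(z^2)}{dt}=-\frac{p+1}{p^2}\,\omega^{p+2},\qquad\frac{dM}{d(t^{1/p})}=\frac{p+1}{2p}\,\omega^p .
$$
So $z^2$ is concave in $t$. Also $M$ is convex in $t^{1/p}$ and vanishes at $t=0$, which gives the bound.
\end{proof}

Let $\chi=\partial_E\log u$ be the derivative along the local curve of even states through $u$. It is the even solution of $A\chi=1$ in $X$.

\begin{proposition}\label{pr:trans}
If $u$ is an even ground state with $\lambda(u,E)=0$, then $d\lambda/dE<0$ at $u$.
\end{proposition}

\begin{proof}
Here $z$ is odd. Let $\nu\in X$ be the even solution of
\begin{equation}\label{nu}
A\nu=-2z'^2-4p^2U^pz^2 .
\end{equation}
Since $A(z^2)=2z'^2-2pU^pz^2$, we have $A(\nu+z^2)=-2pqU^pz^2$. The operator $A$ is symmetric with respect to the weight $U$. First order perturbation theory therefore gives
\begin{equation}\label{lp}
\frac{d\lambda}{dE}\int_\R\phi^2=\int_\R Uz^2(1-2pqU^p\chi)=\int_\R U(\nu+2z^2)=2\int_0^\infty UzZ,
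\end{equation}
where $Z=2z+\nu/z$.

Put $\gamma=U\nu'+2gz$. By \eqref{nu},
\begin{equation}\label{gamma}
\gamma'=g'\,(Z+2pz),\qquad\gamma(0)=\gamma(\infty)=0 .
\end{equation}
Next, $Uz^2Z'=\gamma z-\nu g$. This function vanishes at infinity and has derivative $(gz^2)'+qg'z^2$. Hence
\begin{equation}\label{Z}
Z'=z'\Big(1+\frac{qI}{gz^2}\Big),\qquad I(x):=\int_x^\infty|g'|z^2\ \ge\ gz^2 .
\end{equation}
By \eqref{gamma}, $\int_0^\infty g'(Z+2pz)=0$. We add this integral and integrate by parts:
\begin{equation}\label{parts}
\frac1{M_0}\int_0^\infty UzZ=\int_0^\infty\Big(\frac M{M_0}-g\Big)Z'-2p\int_0^\infty gz' .
\end{equation}
There is no boundary term at $0$, because $M/M_0-g=O(x^2)$ and $Z=O(1/x)$.

By Lemma \ref{le:concave} and $z|_{t=1}=0$, the function $z^2/(1-t)$ is bounded, non-decreasing and non-constant in $t$. Since $g=t^{1+1/p}$,
$$
I\le\frac{z^2}{1-t}\int_0^t(1-\tau)\,d(\tau^{1+1/p})=\frac{gz^2}{1-t}\Big(1-\frac{p+1}{q}\,t\Big).
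$$
Therefore
$$
0<Z'\le\frac{2p+2-(p+2)t}{1-t}\,z',\qquad\frac M{M_0}-g\le t^{1/p}(1-t).
$$
So the right side of \eqref{parts} is at most
$$
\int_0^\infty f(t)z'\,dx=\int_0^1f'(t)\,z\,dt,\qquad f(t)=t^{1/p}\big(2p+2-(3p+2)t\big).
$$
Finally, $f'(t)\sqrt{1-t}=2(p+1)\frac{d}{dt}\big[t^{1/p}(1-t)^{3/2}\big]$. One more integration by parts gives
$$
\int_0^1f'(t)\,z\,dt=-2(p+1)\int_0^1t^{1/p}(1-t)^{3/2}\;d\Big(\frac z{\sqrt{1-t}}\Big)<0 .
$$
Together with \eqref{lp}, this proves the proposition.
\end{proof}

\begin{proposition}\label{pr:Q}
If $E_*<\infty$, then $k=1$ and $Q\ne0$.
\end{proposition}

\begin{proof}
We have $k=1$ by Proposition \ref{pr:trans}. Suppose $Q=0$, so that $E=E_*+O(a^4)$ along the asymmetric curve. After rescaling $a$, this curve is
$$
\log u(a)=\log\psi_{E_*}+az+\tfrac12a^2\nu+\tfrac16a^3\xi+\dots .
$$
Here $\nu$ is even and solves \eqref{nu}, while $\xi\in X$ is odd and solves
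\begin{equation}\label{xi}
A\xi=-6z'\nu'-12p^2U^pz\nu-8p^3U^pz^3 .
\end{equation}
We differentiate the identity $\int u(a)^2dV=0$ once and three times at $a=0$. This gives
\begin{equation}\label{T}
\int_{(0,\infty)}Uz\,dV=\int_{(0,\infty)}Uz\,T\,dV=0,\qquad T=\xi/z+6\nu+4z^2 .
\end{equation}
A direct calculation shows that
$$
Uz^2T'=3z^2\gamma+B,\qquad B:=U(\xi'z-\xi z')+3z^2\gamma-4gz^3 .
$$
By \eqref{zg}, \eqref{gamma} and \eqref{xi},
$$
\gamma'=g'\Big(\frac\nu z+(q+1)z\Big),\qquad B'=qg'z^2\Big(\frac{3\nu}z+(q+1)z\Big).
$$
By \eqref{Z}, $(\nu/z)'=Z'-2z'\ge(q-1)z'>0$. So both expressions in parentheses are strictly increasing. Since $g'<0$, and since $\gamma$ and $B$ vanish at $0$ and $\infty$, both are positive on $(0,\infty)$. Hence $T'>0$, and \eqref{T} contradicts Lemma \ref{le:sign}.
\end{proof}

\begin{proposition}\label{pr:mass}
If $p\le2$ and $u$ is an even ground state with $\lambda>0$, then $\frac d{dE}\|u\|_{L^2}^2>0$.
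\end{proposition}

\begin{proof}
The derivative equals $4\int_0^\infty U\chi$. Let $z_0=z|_{x=0}>0$ and $z_\infty=z|_{x=\infty}$. From $A\chi=1$ we get $U(\chi'z-\chi z')=-M$, and in particular $\chi(0)=M_0$. Thus
$$
\int_0^\infty U\chi=-\int_0^\infty M'\,\frac\chi z=\frac{M_0^2}{z_0}-\int_0^\infty\frac{M^2}{g}\,\frac{z'}{z^2}\ \ge\ M_0^2\Big[\frac1{z_0}-\int_0^1t^{-1/2}\,d\Big(\frac1z\Big)\Big].
$$
In the last step we used $M^2/g\le M_0^2t^{1/p-1}\le M_0^2t^{-1/2}$.

By concavity, $z^2\ge z_\infty^2(1-\alpha t)$ with $\alpha=1-z_0^2/z_\infty^2<1$, and equality holds at $t=0$ and $t=1$. Integration by parts shows that the last integral can only increase when $z^2$ is replaced by this chord. For the chord it equals $\alpha/z_0$. Hence $\int_0^\infty U\chi\ge M_0^2(1-\alpha)/z_0>0$.
\end{proof}

\section{Behavior of the symmetric states for large $E$}\label{se:large}

We no longer assume (DW). Let $u$ be an even ground state with $\lambda\ge0$. The function $u'\in H^1$ is odd. Using \eqref{stat} once in $\int u''^2$, we find that the quadratic form of $L_+$ at $u'$ equals $\frac12\int V(u^2)''$. Therefore
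\begin{equation}\label{test}
\int_\R V\,(u^2)''\,dx\ge0 .
\end{equation}
To use this at a degenerate maximum, we need an estimate which stays accurate far into the tail.

\begin{lemma}\label{le:soliton}
There are $\eta_0,C>0$, depending only on $p$, with the following property. Let $\eta=\|V\|_{L^\infty}/E\le\eta_0$, let $u$ be an even ground state with $\lambda\ge0$, and put $v(y)=\kappa^{-1/p}u(y/\kappa)$. Then
\begin{equation}\label{close}
|(v^2)''-(S^2)''|\le C\eta\,(1+|y|)\,e^{(C\eta-2)|y|},
\end{equation}
and $v\to S$ in $H^2$ as $\eta\to0$.
\end{lemma}

\begin{proof}
We have $v''=(1+\tilde V)v-v^q$ with $|\tilde V|\le\eta$. In this proof $r=v'/v$. Let $y_0\ge0$ be the largest critical point of $v$. The derivative of $v'^2-v^2+v^{2p+2}/(p+1)$ is $\tilde V(v^2)'$. Since $v$ decreases on $[y_0,\infty)$, integration from infinity gives there
$$
v^{2p}=(p+1)(1-r^2)+O(\eta),\qquad\mbox{hence}\qquad r'=-p(1-r^2)+O(\eta).
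$$
The function $d(y)=r(y_0+y)+\tanh py$ satisfies $d(0)=0$ and
$$
d'=p(r-\tanh py)\,d+O(\eta),\qquad r\le0 .
$$
So $d$ and $d'$ are $O(\eta)$ uniformly for $y\ge0$. Also $v(y_0)=S(0)+O(\eta)$, and therefore
$$
\log v(y_0+y)=\log S(y)+O(\eta(1+y)),\qquad y\ge0 .
$$

By Lemma \ref{le:bounds}(i) and (iii), it follows that $y_0\le C_1(p)$. By continuous dependence on initial data, $v(y_0+\cdot)$ is close to $S$ in $W^{2,\infty}(-C_1,C_1)$ for small $\eta$. Since $S'>0$ on $[-C_1,0)$ and $S''(0)<0$, the function $v$ has no critical point in $[y_0-C_1,y_0)$. But $v'(0)=0$, so $y_0=0$. Both claims now follow, the first from $(v^2)''=v^2(4r^2+2r')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Proposition \ref{pr:dich}, it suffices to exclude that an even ground state with $\lambda\ge0$ exists for every large $E$. Suppose that one does, and put $w=V(0)-V$. Since $\int(u^2)''=0$, inequalities \eqref{test} and \eqref{close} give, for all large $\kappa$,
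$$
\int_0^\infty w(x)\,(S^2)''(\kappa x)\,dx\le C\int_0^\infty|w(x)|\,\kappa^{-2}(1+\kappa x)\,e^{Cx/\kappa-2\kappa x}\,dx .
$$
The kernel on the left changes sign, but its integral over $\kappa$ does not. Let
$$
\Phi(y)=-\frac{(S^2)'(y)}{y},\qquad c\,\frac{e^{-2y}}{1+y}\le\Phi(y)\le C\,\frac{e^{-2y}}{1+y}.
$$
Integrating over $\kappa_0<\kappa<\kappa_1$ turns the left side into
$$
\int_0^\infty w(x)\big[\kappa_0\Phi(\kappa_0x)-\kappa_1\Phi(\kappa_1x)\big]dx .
$$
The second term tends to zero as $\kappa_1\to\infty$, because $w(0+)=0$ and $\Phi$ is integrable. Hence
$$
\int_0^\infty w(x)\,\kappa_0\Phi(\kappa_0x)\,dx\le\frac C{\kappa_0}\int_0^\infty|w(x)|\,e^{Cx/\kappa_0-2\kappa_0x}\,dx .
$$

On $(0,\delta)$ we have $w\ge0$, and the integrand on the right is $O(1/\kappa_0)$ times the one on the left. The contributions of $(\delta,\infty)$ to both sides are $O(e^{-2\kappa_0\delta})$. So for all large $\kappa_0$,
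$$
\int_0^\delta w(x)\,e^{2\kappa_0(\delta-x)}\,dx\le C .
$$
This forces $w=0$ almost everywhere on $(0,\delta)$, contrary to (M).
\end{proof}

\section{The global diagram for a double well}\label{se:global}

We assume (DW) again. To continue the branches, we must show that no ground state can drift to infinity.

Let $x_3\ge0$ be a maximum point of $\psi_0$, and normalize $\psi_0(x_3)=1$. Then $V\le0$ almost everywhere on $(x_3,\infty)$. Otherwise (DW) would give $V>0$ near $x_3$, and $\psi_0$ would be strictly convex there. Let $h=\psi_0$ on $[-x_3,x_3]$ and $h=1$ elsewhere. Then $h\in W^{2,\infty}$, $0<h\le1$, and
$$
\varrho:=h(h''-Vh)\ge0,\qquad\varrho\not\equiv0 .
$$

\begin{lemma}\label{le:compact}
The ground states with $E$ in a bounded set tend to zero uniformly as $|x|\to\infty$. For every $E>E_0$ the infimum of $\mathcal J_E$ is attained.
\end{lemma}

\begin{proof}
For a ground state $u$ let $j=h^2(r-h'/h)$. Then
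$$
j'=h^2(E-U^p)-\varrho-j^2/h^2\le\kappa^2-j^2-\varrho .
$$
As in Lemma \ref{le:bounds}, $|j|\le\kappa$. Therefore $(\kappa-j)'\ge\varrho-2\kappa(\kappa-j)$, and
$$
\kappa-j(x)\ge\int_{-\infty}^xe^{-2\kappa(x-y)}\varrho(y)\,dy .
$$
So there are $x_4>\max(x_0,x_3)$ and $\varepsilon\in(0,\sqrt{E_0})$, the same for all states considered, such that $r(x_4)=j(x_4)\le\kappa-\varepsilon$.

On $(x_0,\infty)$ we have $H\ge0$ by \eqref{HK}. This means
\begin{equation}\label{Hpos}
r'\le-\frac p{p+1}U^p,\qquad\frac{U^p}{p+1}\ge E+V-r^2 .
\end{equation}
Thus $r\le\kappa-\varepsilon$ on $[x_4,\infty)$. Choose $x_5\ge x_4$ so that $|V|\le\varepsilon\sqrt{E_0}/2$ on $[x_5,\infty)$. There, as long as $r\ge0$, \eqref{Hpos} gives $r'\le-p\varepsilon\kappa/2$. So $u$ decreases beyond $x_5+2/(p\varepsilon)$. By \eqref{Hpos} and $|r|\le\mu$, the integral $\int_{x_0}^\infty U^p$ is uniformly bounded. This proves uniform decay at $+\infty$, and we apply the same argument to $\bar u$.

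By concentration--compactness \cite{Li}, $\inf\mathcal J_E$ is attained if it is strictly smaller than the corresponding infimum for $V=0$. The latter is attained at $\varphi=\kappa^{1/p}S(\kappa(\cdot-y))$ for any $y$. For large $y$,
\begin{align*}
\int\big((h\varphi)'^2+(V+E)h^2\varphi^2\big)&=\int h^2(\varphi'^2+E\varphi^2)-\int\varrho\varphi^2\\
&\le\int(\varphi'^2+E\varphi^2)-ce^{-2\kappa y},
\end{align*}
whereas $\int(h\varphi)^{2p+2}\ge\int\varphi^{2p+2}-Ce^{-(2p+2)\kappa y}$. So $h\varphi$ gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dw}]
A solution which changes sign has $\lambda<0$, since its positive and negative parts are negative directions of $L_+$. So we need only consider ground states. By Lemmas \ref{le:bounds} and \ref{le:compact}, they form a precompact set when $E$ is bounded.

\emph{Even states.} Let $(u,E_1)$ be even with $\lambda\ge0$, and continue it among even states towards smaller $E$. By Proposition \ref{pr:trans}, $\lambda$ is positive just below $E_1$ and cannot return to zero. So the curve continues down to $(0,E_0)$. By Proposition \ref{pr:small} and uniqueness of continuation, it is the curve $\psi_E$. Thus the even ground states of index one are exactly $\psi_E$ with $E_0<E\le E_*$. Among them, only $\psi_{E_*}$ has $\lambda=0$.

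\emph{Asymmetric states.} Let $(u,E_1)$ be a ground state of index one which is not even. By Proposition \ref{pr:nondeg}, $L_+$ is invertible at $u$. So $u$ lies on an analytic curve of such states; let $(E_-,E_1]$ be its maximal interval to the left.

Consider a limit point of the curve as $E\searrow E_-$. It is not $(0,E_0)$, because small solutions are even. It is not asymmetric, by Proposition \ref{pr:nondeg} and maximality. It is not an even state with $\lambda>0$, because all solutions near such a state are even. Hence it is $(\psi_{E_*},E_*)$. In particular $E_1>E_*$, and the curve ends on the pitchfork.

For every $E>E_0$, a suitable multiple of a minimizer of $\mathcal J_E$ is a ground state. It has index one, because the second variation shows that $L_+\ge0$ on a subspace of codimension one. For $E>E_*$ it cannot be even. So a curve of the kind just described exists, and it reaches the pitchfork from the side $E>E_*$. Since $Q\ne0$ by Proposition \ref{pr:Q}, we conclude that $Q>0$.

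For each $E$ slightly above $E_*$ the pitchfork therefore contains exactly two asymmetric states. Two of our curves which meet must coincide. So for every $E>E_*$ there are at most two asymmetric ground states of index one. The minimizer and its reflection are two such states. This proves (i)--(iii). Part (v) is Proposition \ref{pr:mass}.

\emph{Concentration.} The argument for (iv) is standard; compare \cite{Wa}. Let $\mathcal J^0$ be the quotient with $V=0$ and $E=1$. The function $v_E=\kappa^{-1/p}u_E(\cdot/\kappa)$ minimizes
$$
\mathcal J^0(v)+\kappa^{-2}\|v\|_{L^{2p+2}}^{-2}\int V(y/\kappa)\,v^2\,dy,
$$
and the minimum equals $\|v_E\|_{L^{2p+2}}^{2p}$. So $v_E$ is a minimizing family for $\mathcal J^0$, and $\|v_E\|_{L^{2p+2}}\to\|S\|_{L^{2p+2}}$. Such families are precompact up to translations \cite{Li}. Hence $v_E(\cdot+\kappa x_E)\to S$ in $H^1$ for suitable $x_E$. Since $\mathcal J^0(v_E)\ge\mathcal J^0(S)$, comparison with $S(\cdot-\kappa x_0)$ gives $\limsup V(x_E)\le V(x_0)$. Thus $|x_E|\to x_0$. Finally, $u_E>\bar u_E$ on $(0,\infty)$ forces $x_E\to x_0$.
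\end{proof}

\section{Examples}\label{se:ex}

The numerical study in \cite{KKP} concerns the potentials
$$
V_s(x)=-{\rm sech}^2(x+s)-{\rm sech}^2(x-s).
$$
For $x>0$, the derivative $V_s'$ has the sign of $2+\cosh2x\cosh2s-\cosh^22s$, which increases with $x$. So (DW) holds exactly when $s>s_*=\frac12{\rm arccosh}\,2$.

\begin{corollary}
For every $p>0$ and every $s>s_*$, all conclusions of Theorem \ref{th:dw} hold for $V_s$.
\end{corollary}

In \cite[Theorem 6]{KKP}, states of index one concentrated at the two minima are constructed for large $E$. By Theorem \ref{th:dw}(iii) they are $u_E$ and $\bar u_E$, so they are connected to the pitchfork. This answers the question in \cite[Remark 7]{KKP}. Part (i) explains why the case $Q<0$ was never seen in the computations of \cite{KKP}.

The strict inequality in (M) cannot be dropped. For a single well with a flat bottom, $\lambda(E)=0$ would give $\int_{(0,\infty)}Uz\,dV=0$ with $z>0$, which is impossible. We finish by showing that transversality can fail without (DW).

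\begin{proposition}\label{pr:example}
For every $p>0$ there is an even $V\in C_c^\infty(\R)$, with $V\le0$ and $V''(0)<0$, such that $\lambda'$ vanishes at the first zero of $\lambda(E)$.
\end{proposition}

\begin{proof}
Let $\Lambda(V,\kappa)=\int V(x)(S^2)''(\kappa x)\,dx$. Integration by parts shows that $\Lambda>0$ for a single well. Raising a small bump in the middle of a flat-bottomed well gives a double well $V_0\in C_c^\infty$ with $V_0\le0$, $V_0''(0)<0$ and $\Lambda(V_0,2)>0$.

Take an even $\zeta\in C_c^\infty$ with $\zeta\ge0$ and $\zeta\not\equiv0$, and put
$$
V_1=-e^{3L}\big(\zeta(\cdot-L)+\zeta(\cdot+L)\big).
$$
Since $(S^2)''(y)\sim ce^{-2|y|}$ with $c>0$, we can fix $L$ so large that $V_1=0$ near $0$ and
$$
\Lambda(V_0+V_1,1)<0,\qquad\Lambda(V_0+\tau V_1,2)>0\quad\mbox{for }0\le\tau\le1 .
$$
Consider $V=\varepsilon(V_0+\tau V_1)$ with $\varepsilon>0$ small, so that $E_0<1$. Let $e(\tau)$ be the first zero of $\lambda(E)$. It is finite by Theorem \ref{th:general}.

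For $\tau=1$, inequalities \eqref{test} and \eqref{close} exclude even ground states of index one at $E=1$. Hence $e(1)<1$.

At $E=4$, the implicit function theorem gives an even ground state near $S_2=2^{1/p}S(2\,\cdot)$. By Lemma \ref{le:soliton}, every even ground state of index one is also near $S_2$. For all these states the normalized second eigenfunction $\phi$ tends to $S_2'/\|S_2'\|_{L^2}$ as $\varepsilon\to0$, uniformly in $\tau$. From $L_+u'=-V'u$ we obtain
$$
\lambda\int\phi u'=-\int V'u\phi=\varepsilon\big(c\,\Lambda(V_0+\tau V_1,2)+o(1)\big),\qquad c>0 .
$$
So $\lambda>0$ for all of them, and $e(\tau)\ne4$ for every $\tau$. For $\tau=0$, Theorem \ref{th:dw} then gives $e(0)>4$.

Thus $e$ is discontinuous at some $\tau_0\in[0,1]$. The curve $\psi_E$ depends continuously on $\tau$ up to and slightly beyond $e(\tau_0)$. Near $E_0$ this follows from the local bifurcation analysis, and elsewhere from the implicit function theorem on even functions. If $\lambda'(e(\tau_0))$ were nonzero, $e$ would therefore be continuous at $\tau_0$. Hence $\lambda'(e(\tau_0))=0$.
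\end{proof}

\begin{thebibliography}{99}

\bibitem{AFGST} W.H. Aschbacher, J. Fr\"ohlich, G.M. Graf, K. Schnee and M. Troyer, Symmetry breaking regime in the nonlinear Hartree equation, J. Math. Phys. 43 (2002), 3879--3891.

\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, J. Anal. Math. 96 (2005), 1--18.

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{FL} R.L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, Acta Math. 210 (2013), 261--318.

\bibitem{FIK} N. Fukaya, M. Ikeda and H. Kikuchi, Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension, arXiv:2509.23016.

\bibitem{FS} R. Fukuizumi and A. Sacchetti, Bifurcation and stability for nonlinear Schr\"odinger equations with double well potential in the semiclassical limit, J. Stat. Phys. 145 (2011), 1546--1594.

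\bibitem{Gr} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, Comm. Pure Appl. Math. 41 (1988), 747--774.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{JW} R.K. Jackson and M.I. Weinstein, Geometric analysis of bifurcation and symmetry breaking in a Gross--Pitaevskii equation, J. Stat. Phys. 116 (2004), 881--905.

\bibitem{JS} H. Jeanjean and C.A. Stuart, Nonlinear eigenvalue problems having an unbounded branch of symmetric bound states, Adv. Differential Equations 4 (1999), 639--670.

\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{Kirr} E. Kirr, Long time dynamics and coherent states in nonlinear wave equations, arXiv:1605.08167.

\bibitem{KKP} E. Kirr, P.G. Kevrekidis and D.E. Pelinovsky, Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials, Comm. Math. Phys. 308 (2011), 795--844; arXiv:1012.3921.

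\bibitem{KKSW} E. Kirr, P.G. Kevrekidis, E. Shlizerman and M.I. Weinstein, Symmetry-breaking bifurcation in nonlinear Schr\"odinger/Gross--Pitaevskii equations, SIAM J. Math. Anal. 40 (2008), 566--604.

\bibitem{KN} E. Kirr and V. Natarajan, The global bifurcation picture for ground states in nonlinear Schr\"odinger equations, arXiv:1811.05716.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Pa} F. Pacella, Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities, J. Funct. Anal. 192 (2002), 271--282.

\bibitem{PP} D.E. Pelinovsky and T.V. Phan, Normal form for the symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation, J. Differential Equations 253 (2012), 2796--2824.

\bibitem{Wa} X. Wang, On concentration of positive bound states of nonlinear Schr\"odinger equations, Comm. Math. Phys. 153 (1993), 229--244.

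\end{thebibliography}

\end{document}
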